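\documentclass[11pt,reqno]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Small ball probabilities for SLE curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $\kappa>0$, we find the probability that SLE$_\kappa$, parametrised by half-plane capacity, stays within $\eps$ of a given Loewner curve. If the driver $\lambda$ of that curve is H\"older continuous with exponent above $1/2$, the logarithm of this probability is asymptotic to $-\frac{\kappa}{32}\Lambda(\lambda)\,\eps^{-1}\log(1/\eps)$. Here $\Lambda(\lambda)$ is an effective length, given by a convex variational problem. This answers a question of Tran and Yuan. We also prove the conditional form of the Stroock--Varadhan support theorem for SLE.
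\end{abstract}

\section{Introduction}

\subsection{Overview}

A support theorem tells us which balls in a path space have positive probability. The small ball problem asks how large that probability is. For a Brownian motion $B$ and a Cameron--Martin path $h$, the answer is classical: $\log\P(\|B-h\|_\infty<\eps)\sim-\pi^2/(8\eps^2)$. Estimates of this kind underlie Chung-type laws of the iterated logarithm, metric entropy bounds and Onsager--Machlup theory; see \cite{LS}. In this paper we solve the small ball problem for SLE.

Write $\gamma^\lambda$ for the Loewner trace driven by $\lambda\in C([0,1],\mathbb R)$, and $\gamma^\kappa$ for the trace driven by $\sqrt\kappa B$. The latter exists almost surely by \cite{RS,LSW}. Let $\cD$ be the set of $\lambda$ with $\lambda_0=0$ and $|\lambda_t-\lambda_s|=o(|t-s|^{1/2})$ uniformly as $|t-s|\to0$. These drivers generate simple curves \cite{MR,Lind}. Tran and Yuan \cite{TY} proved that
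\[
 \pi_\kappa(\lambda,\eps):=\P\big(\|\gamma^\kappa-\gamma^\lambda\|_{\infty,[0,1]}<\eps\big)
\]
is positive for all $\kappa,\eps>0$ and $\lambda\in\cD$, and thereby identified the support of SLE$_\kappa$. Their argument gives no rate, and in \cite[Section 6]{TY} they ask how $\pi_\kappa(\lambda,\eps)$ behaves as $\eps\to0$.

Let $\cD_+\subset\cD$ consist of the drivers that are H\"older continuous with some exponent larger than $1/2$. For $\lambda\in\cD_+$, the curve $\gamma=\gamma^\lambda$ is $C^1$ on $(0,1]$ \cite{Wong}. If $(g_u)$ is its Loewner flow, the first variation of $\gamma$ in the direction $h$ is
\[
 V_h(t)=\int_0^t\frac{h'(u)}{g_u'(\gamma(t))}\,du .
\]
Call $(h,p)$ \emph{admissible} if $h\in C_c^\infty((0,1],\mathbb R)$, $p$ is continuous and positive on $[0,1]$, and
\[
 \Big|V_h(t)-p(t)\frac{\dot\gamma(t)}{|\dot\gamma(t)|}\Big|\le1\qquad\text{for all }t\in(0,1].
\]
We define
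\begin{equation}\label{e:Lambda}
 \Lambda(\lambda)=\inf\Big\{\int_0^1\frac{|\dot\gamma(t)|}{p(t)}\,dt:\ (h,p)\text{ admissible}\Big\}.
\end{equation}
The choice $h=0$, $p=1$ shows that $\Lambda(\lambda)$ is at most the length of $\gamma$. Proposition \ref{p:dual} gives a dual formula, which shows that $\Lambda(\lambda)>0$. Our main result is the following.

\begin{theorem}\label{t:main}
For every $\kappa>0$ and $\lambda\in\cD_+$,
\[
 \lim_{\eps\to0}\frac{\eps}{\log(1/\eps)}\log\pi_\kappa(\lambda,\eps)=-\frac{\kappa}{32}\,\Lambda(\lambda).
\]
\end{theorem}

For $\lambda=0$ we have $\gamma(t)=2i\sqrt t$ and $V_h$ is real, so $p\le1$ and $\Lambda(0)=2$. Hence
\[
 \log\P\Big(\sup_{t\le1}|\gamma^\kappa(t)-2i\sqrt t|<\eps\Big)\sim-\frac{\kappa}{16}\,\frac{\log(1/\eps)}{\eps}.
\]
A tube of width $\eps$ consists of order $1/\eps$ squares, so one might expect the rate $1/\eps$. The additional logarithm comes from the capacity parametrisation. Note also that the constant is linear in $\kappa$: the phase transitions at $\kappa=4$ and $\kappa=8$ are invisible at this order.

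On the whole class $\cD$ we identify the exponent.

\begin{theorem}\label{t:D}
For every $\kappa>0$ and $\lambda\in\cD$, we have $\log\pi_\kappa(\lambda,\eps)=-\eps^{-1+o(1)}$.
\end{theorem}

For diffusions, Stroock and Varadhan \cite{SV} proved more than positivity. They showed that, conditionally on the noise being close to a smooth path, the solution is close to the corresponding deterministic solution with high probability. The lack of conditional estimates of this type for SLE is pointed out in \cite[Section 1.2]{TY}. The following theorem provides one, for all $\kappa$.

\begin{theorem}\label{t:SV}
For every $\kappa>0$, $\lambda\in\cD$ and $\eps>0$,
\[
 \lim_{\delta\to0}\delta^2\log\P\Big(\|\gamma^\kappa-\gamma^\lambda\|_\infty\ge\eps\ \Big|\ \|\sqrt\kappa B-\lambda\|_\infty<\delta\Big)=-\infty .
\]
\end{theorem}

Earlier quantitative work concerns other regimes. The large deviation principles of Wang \cite{Wang}, Peltola and Wang \cite{PW} and Guskov \cite{Gus} send $\kappa\to0$ and keep the neighbourhood fixed. Carfagnini and Wang \cite{CW} compute ratios of SLE loop measures of thin neighbourhoods that are conformal images of one another, but not the measures themselves. To our knowledge, no rate for $\pi_\kappa(\lambda,\eps)$ at fixed $\kappa$ was known.

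We prove Theorem \ref{t:main} in two halves. Throughout, $\beps=\eps/\log(1/\eps)$.

\begin{proposition}\label{p:upper}
For $\lambda\in\cD_+$, we have $\limsup_{\eps\to0}\beps\log\pi_\kappa(\lambda,\eps)\le-\kappa\Lambda(\lambda)/32$.
\end{proposition}

\begin{proposition}\label{p:lower}
For $\lambda\in\cD_+$, we have $\liminf_{\eps\to0}\beps\log\pi_\kappa(\lambda,\eps)\ge-\kappa\Lambda(\lambda)/32$.
\end{proposition}

\subsection{Strategy}

This subsection is heuristic. Let $\xi=\lambda+\eta$, where $\eta$ is small and oscillates rapidly. We will find that
\begin{equation}\label{e:heur}
 \gamma^\xi(t)-\gamma^\lambda(t)\approx V_\eta(t)-\frac{\dot\gamma(t)}4\int_0^{t-\eps}\frac{\eta_u^2}{t-u}\,du .
\end{equation}
The quadratic term is a delay: a wiggling curve spends capacity on its thickness. If $\eta$ has local mean square $\sigma^2(t)$, then every dyadic scale of $t-u$ contributes equally, and the curve is late by the time $\frac14\sigma^2(t)\log(1/\eps)$. A lag of $\eps p(t)$ along the curve thus corresponds to $\sigma^2=4\beps p/|\dot\gamma|$. Forcing $\sqrt\kappa B$ to have mean square $\sigma^2$ costs $\kappa/(8\sigma^2)$ per unit of time, which gives a total cost of $\frac{\kappa}{32\beps}\int|\dot\gamma|/p$. In comparison, adding a smooth function $\eps h$ to the driver costs nothing, and it may move the curve forward and make room for a larger lag. This explains \eqref{e:Lambda}.

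The difficulty is that \eqref{e:heur} is false in general. The Loewner map is discontinuous, and the tip can run deep into a fjord while the driver hardly moves. We therefore expand a regularised tip, whose distance from the hull is set by a maximal function of $\eta$.

For the upper bound, we show that some point of the curve, drawn at nearly the right time, lies close to the regularised tip. We then integrate \eqref{e:heur} against a test function that annihilates the linear term. For the lower bound, we build a good driver block by block. There we control the true tip by an idea from \cite[Section 5]{TY}: by a theorem of Zhan \cite{Zhan}, a piece of SLE with a confined driver lifts an interval of the real line into $\H$.

\subsection{Organization of the paper}

Section \ref{s:def} fixes notation and collects known facts. Section \ref{s:var} studies the variational problem, and Section \ref{s:compare} contains the deterministic estimates. The upper and lower bounds of Theorems \ref{t:main} and \ref{t:D} are proved in Sections \ref{s:upper} and \ref{s:lower}. Theorem \ref{t:SV} is proved in Section \ref{s:SV}, and Section \ref{s:open} lists open questions.

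\section{Definitions and properties}\label{s:def}

The constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, may depend on $\kappa$, $\lambda$ and on parameters fixed earlier. They never depend on $\eps$ or on the times under consideration. When times $u<t$ are given, we always write $r=t-u$.

\medskip\noindent\textbf{Loewner chains.}
Let $\xi$ be continuous with $\xi_0=0$. The solution of $\partial_tg_t=2/(g_t-\xi_t)$, $g_0(z)=z$, maps $H_t=\H\setminus K_t$ conformally onto $\H$, and $\hcap K_t=2t$. Put $f_t=g_t^{-1}$. The trace is $\gamma^\xi(t)=\lim_{y\downarrow0}f_t(\xi_t+iy)$, provided this limit exists and is continuous. In that case $H_t$ is the unbounded component of $\H\setminus\gamma^\xi[0,t]$. A superscript indicates the driver.

For fixed $t$ and $y>0$, we call $X+iY=g_u(f_t(\xi_t+iy))-\xi_u$, viewed as a function of $r$, a \emph{backward trajectory}. It satisfies
\begin{equation}\label{e:back}
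 \partial_r(X+\xi_{t-r})=-\frac{2X}{X^2+Y^2},\qquad \partial_rY^2=\frac{4Y^2}{X^2+Y^2}.
\end{equation}
Hence $Y$ is increasing in $r$, and
\begin{equation}\label{e:box}
 |X|\le\osc(\xi;[u,t]),\qquad Y^2\le y^2+4r .
\end{equation}

We use the following standard facts; see \cite[Chapters 3 and 4]{Law}.
\begin{itemize}
\item \emph{Koebe's theorems.} Let $f$ be conformal on $\H$. Then $\dist(f(z),\partial f(\H))\asymp\Im z\,|f'(z)|$, and $f(B(z,\frac12\Im z))\supset B(f(z),\frac18\Im z\,|f'(z)|)$. If $z,z'$ are at bounded hyperbolic distance, then $|f(z)-f(z')|\asymp|z-z'|\,|f'(z)|$.
\item \emph{Capacity.} Half-plane capacity is monotone and subadditive, and $\hcap K\le C\diam K\cdot\sup_K\Im$. The normalised map $\psi:\H\to\H\setminus K$ satisfies $|\psi(z)-z|\le\hcap K/\Im z$.
\item \emph{Beurling's estimate.} If $\sigma$ is a path in $H_u$ with one end on $K_u$, then
\begin{equation}\label{e:beur}
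 \diam g_u(\sigma)\le C\big(\diam\sigma\cdot\diam(K_u\cup\sigma)\big)^{1/2}.
\end{equation}
\end{itemize}
For simple traces, \eqref{e:beur} gives
\begin{equation}\label{e:osc}
 \osc(\xi;[u,t])\le C\big(\diam\gamma^\xi[u,t]\cdot\diam\gamma^\xi[0,t]\big)^{1/2}.
\end{equation}
This bound holds for all traces, since every trace is a uniform limit of simple traces whose drivers converge uniformly \cite{Yuan}.

\medskip\noindent\textbf{The centre of the ball.}
Fix $\lambda\in\cD$ and write $\gamma=\gamma^\lambda$. For $0\le u<t\le1$, put
\[
 G(t,u)=g^\lambda_u(\gamma(t)),\qquad Z(t,u)=G(t,u)-\lambda_u,\qquad
 A(t,u)=\frac1{(g_u^\lambda)'(\gamma(t))}=\exp\int_0^u\frac{2\,dv}{Z(t,v)^2}.
\]
We let $\alpha\in(0,1/4)$ be arbitrary. If $\lambda\in\cD_+$, we also allow $\alpha=0$, and we fix $b\in(0,1/2)$ such that $\lambda\in C^{1/2+b}$. The formula for $\dot\gamma$ below is due to Wong \cite{Wong}.

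\begin{lemma}\label{l:centre}
We have $c\sqrt r\le\Im Z\le|Z|\le C\sqrt r$. For $u\le u'<t$ and $r'=t-u'$,
\begin{equation}\label{e:A}
 c\Big(\frac{r'}r\Big)^{\frac12+\alpha}\le\Big|\frac{A(t,u')}{A(t,u)}\Big|\le C\Big(\frac{r'}r\Big)^{\frac12-\alpha},
 \qquad \diam\gamma[u,t]\le Cr^{1-\alpha}t^{\alpha-\frac12}.
\end{equation}
If $\lambda\in\cD_+$, then $Z=2i\sqrt r\,(1+O(r^b))$. Moreover, with
\[
 \Xi(t,u)=\exp\Big(-\int_u^t\Big(\frac2{Z(t,v)^2}+\frac1{2(t-v)}\Big)dv\Big)=1+O(r^b),
\]
we have $\dot\gamma(t)=i/(\sqrt t\,\Xi(t,0))$ and $A(t,u)=-i\dot\gamma(t)\sqrt r\,\Xi(t,u)$.
\end{lemma}

\begin{proof}
Let $\varsigma$ be the $1/2$-H\"older constant of $\lambda$ on $[u,t]$. Then $|X|\le\varsigma\sqrt r$ along backward trajectories. If $\varsigma<2$, then \eqref{e:back} preserves the inequality $Y^2>(4-\varsigma^2)r$. Letting $y\to0$ gives $Z=2i\sqrt r(1+O(\varsigma))$ for small $r$. Together with \eqref{e:box} and the monotonicity of $Y$, this proves the bounds on $Z$. Integrating $2/Z^2=-(1+O(\varsigma))/(2r)$ gives the bounds on $A$. For $s\in(u,t]$, consecutive points of the sequence $Z(u+2^{-k}(s-u),u)$ are at bounded hyperbolic distance. Summing Koebe's estimate over $k$ gives the bound on the diameter.

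Now let $\lambda\in\cD_+$. Subtracting the Loewner equations of $\gamma(t+x)$ and $\gamma(t)$, for $x>0$, gives
\[
 \gamma(t+x)-\gamma(t)=Z(t+x,t)\exp\int_0^t\frac{2\,du}{Z(t+x,u)Z(t,u)} .
\]
The leading part of the integrand is $-1/(2\sqrt{r(r+x)})$, with integral $\log\frac{\sqrt x}{\sqrt{t+x}+\sqrt t}$. The remainder is dominated by $Cr^{b-1}$. Letting $x\to0$ gives the stated right derivative. It is continuous, so it is the derivative. The formula for $A$ follows from the definitions.
\end{proof}

For $\lambda\in\cD_+$ we put $w=1/|\dot\gamma|$. The function $w(t)/\sqrt t$ is continuous and positive on $[0,1]$.

\medskip\noindent\textbf{Lifting.}
For a driver $\omega$ on $[0,1]$, let
\[
 \mathfrak h(\omega)=\inf\{\Im f_1^\omega(z):z\in\H,\ |\Re z-\omega_1|\le1\}.
\]
We call an interval $[s,s+\tau]$ \emph{$c_0$-lifting} for $\xi$ if the driver $\omega_v=(\xi_{s+\tau v}-\xi_s)/\sqrt\tau$ satisfies $\mathfrak h(\omega)\ge c_0$. A backward trajectory with $|X|\le\sqrt\tau$ at time $s+\tau$ then has $Y\ge c_0\sqrt\tau$ at time $s$. The next lemma is a variant of \cite[Corollary 5.3]{TY}.

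\begin{lemma}\label{l:lift}
For $\omega=\sqrt\kappa B$, we have $\P(\|\omega\|_\infty\le1/4,\ \mathfrak h(\omega)<c_0)\to0$ as $c_0\to0$.
\end{lemma}

\begin{proof}
Almost surely $f_1$ extends continuously to $\overline\H$. Let $J$ be the real interval that it maps onto the boundary of $K_1$. Almost surely $f_1$ maps the interior of $J$ into $\H$. For $\kappa\le4$ this holds because the trace is simple, and for $\kappa>4$ it is \cite[Theorem 6.1]{Zhan}.

Suppose $\|\omega\|_\infty\le1/4$. For real $x$ to the right of $K_1$ we have $\partial_t(g_t(x)+\frac14)^2\ge4$, so $g_1(x)\ge7/4$. By symmetry, $J\supset[-\frac74,\frac74]$, and $[\omega_1-1,\omega_1+1]$ lies in the interior of $J$. Compactness and the inequality $\Im f_1(z)\ge\Im z$ give $\mathfrak h(\omega)>0$.
\end{proof}

\noindent\textbf{Gaussian estimates.}
We use the following facts, for which see \cite{LS} and \cite{Roy}.
\begin{itemize}
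\item If $F$ is symmetric and convex, then $\P(B+\phi\in F)\le\P(B\in F)$ for every continuous $\phi$ (Anderson).
\item If $F$ is symmetric and $\phi_0=0$, then $\P(B+\phi\in F)\ge e^{-\frac12\int\dot\phi^2}\P(B\in F)$ (Cameron--Martin).
\item If $F,F'$ are symmetric and convex, then $\P(B\in F\cap F')\ge\P(B\in F)\P(B\in F')$ (Royen).
\item We have $\E\exp(-\frac{\theta^2}2\int_0^sB^2)=(\cosh\theta s)^{-1/2}$, and $\log\P(\int_0^1B^2\le x)\sim-1/(8x)$ as $x\to0$.
\end{itemize}

\section{The variational problem}\label{s:var}

In this section $\lambda\in\cD_+$. For real continuous $h$, define
\[
 \ell(t,u)=-\frac{2A(t,u)}{\dot\gamma(t)Z(t,u)^2},\qquad Lh(t)=\int_0^t\ell(t,u)h_u\,du,\qquad Ih(t)=\int_0^t\frac{h_u}{2\sqrt{t-u}}\,du .
\]
Since $\partial_uA=2A/Z^2$ and $A(t,t-)=0$, integration by parts gives $V_h=\dot\gamma\,Lh$ for $h\in C_c^\infty((0,1])$. Thus the constraint in \eqref{e:Lambda} reads $|Lh-pw|\le w$.

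Let $\mathcal V$ be the class of operators $n\mapsto\int_0^tk(t,s)n(s)\,ds$ whose kernel is continuous for $s<t$ and bounded by $C(t-s)^{b-1}$. This class is closed under composition. By the Neumann series, $(1-U)^{-1}-1\in\mathcal V$ for every $U\in\mathcal V$.

The next lemma says that the tangential displacement of the curve is determined by its normal displacement.

\begin{lemma}\label{l:T}
We have $\ell=-\frac i{2\sqrt r}+O(r^{b-1/2})$, and $L=(U-i)I$ for some $U=U_1+iU_2\in\mathcal V$ with $U_1,U_2$ real. Consequently $\Re Lh=T(\Im Lh)$, where $T=-U_1(1-U_2)^{-1}\in\mathcal V$.
\end{lemma}

\begin{proof}
Fix $t$ and put $\chi=Z-2i\sqrt r=O(r^{1/2+b})$. The function $u\mapsto\chi+\lambda_u$ has derivative $2/Z-2/(2i\sqrt r)=O(r^{b-1/2})$. Hence $\chi$ is $(\frac12+b)$-H\"older in $u$, uniformly in $t$. By Lemma \ref{l:centre},
\[
 e(t,u):=\ell(t,u)+\frac i{2\sqrt r}=-\frac i{2\sqrt r}\Big[\Xi\,\Big(1+\frac\chi{2i\sqrt r}\Big)^{-2}-1\Big],
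\]
and $\partial_u\Xi=O(r^{b-1})$. Therefore $|e|\le Cr^{b-1/2}$, and $|e(t,u)-e(t,u')|\le C|u-u'|^{1/2+b}/r$ for $|u-u'|\le r/2$. It follows that
\[
 k(t,s)=\frac2\pi\Big[\frac{e(t,s)}{\sqrt{t-s}}+\frac12\int_s^t\frac{e(t,s)-e(t,v)}{(v-s)^{3/2}}\,dv\Big]
\]
converges absolutely, with the bound $C(t-s)^{b-1}$. It is continuous by dominated convergence. Up to a constant factor, $k(t,\cdot)$ is the Marchaud half-derivative of $e(t,\cdot)$. Abel inversion \cite[Theorems 13.1 and 13.2]{SKM} gives $e(t,u)=\int_u^t\frac{k(t,s)}{2\sqrt{s-u}}\,ds$. By Fubini's theorem, the operator $U$ with kernel $k$ satisfies $L=(U-i)I$. The last claim follows from $\Re L=U_1I$ and $\Im L=-(1-U_2)I$.
\end{proof}

Let $T^*$ be the adjoint of $T$ in $L^2[0,1]$. It maps bounded functions to bounded functions.

\begin{proposition}\label{p:dual}
With the supremum taken over positive continuous functions $a$ on $[0,1]$,
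\[
 \Lambda(\lambda)=\sup_a\frac{\big(\int_0^1\sqrt a\,\big)^2}{\int_0^1w\,|a+iT^*a|}.
\]
\end{proposition}

\begin{proof}
For measurable $\nu:[0,1]\to[-1,1]$, put $\tilde T\nu=T(w\nu)/w$ and $p_\nu=\sqrt{1-\nu^2}+\tilde T\nu$. The kernel of $\tilde T$ is bounded by $C(t-s)^{b-1}$. Hence $\tilde T\nu$ is continuous and vanishes at $0$, and $\tilde T\nu_k\to\tilde T\nu$ uniformly whenever $\nu_k\to\nu$ almost everywhere.

Consider $\Psi(\nu,a)=\int_0^1(2\sqrt a-awp_\nu)$. It is concave and continuous in $a$. It is convex and weakly lower semicontinuous in $\nu$, which ranges over a weakly compact convex subset of $L^2$. Pointwise optimisation, together with an approximation of bounded functions by continuous ones, gives
\[
 \sup_a\Psi=\int_0^1\frac{dt}{w\,(p_\nu)_+},\qquad \min_\nu\Psi=\int_0^1\big(2\sqrt a-w|a+iT^*a|\big).
\]
We apply Sion's minimax theorem \cite{Sion} and optimise over multiples of $a$. This shows that the supremum in the proposition equals $\Lambda^*:=\min_\nu\int dt/(w(p_\nu)_+)$.

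If $(h,p)$ is admissible and $\nu=\Im Lh/w$, then $|\nu|\le1$ and $p\le p_\nu$ by Lemma \ref{l:T}. Hence $\Lambda\ge\Lambda^*$.

Conversely, let $\nu$ be a minimiser and let $\delta>0$ be small. By concavity, $\nu_1=(1-\delta)\nu$ satisfies $p_{\nu_1}\ge(1-\delta)p_\nu+\delta\ge\delta$ almost everywhere. Extend $\nu_1$ and $\tilde T\nu_1$ by $0$ to negative times, and let $\nu_2(t)$ be the average of $\nu_1$ over $[t-x,t]$. Then $\nu_2$ is continuous and $\nu_2(0)=0$. By Jensen's inequality and the properties of $\tilde T$, we have $p_{\nu_2}\ge\delta/2$ for small $x$, and $p_{\nu_2}\to p_{\nu_1}$ almost everywhere as $x\to0$. So $\int dt/(wp_{\nu_2})\le\Lambda^*/(1-\delta)+\delta$ for small $x$.

Put $n=-(1-U_2)^{-1}(w\nu_2)$. Then $n/w$ is continuous and vanishes at $0$. Hence $n$ can be approximated in the norm $\|\cdot/w\|_\infty$ by functions $\tilde n\in C_c^\infty((0,1])$. Each of these equals $Ih$ for $h_t=\frac2\pi\int_0^t\tilde n'(s)(t-s)^{-1/2}ds$, and $h\in C_c^\infty((0,1])$. The function $\nu_3=\Im Lh/w$ is then uniformly close to $\nu_2$, and $(h,p_{\nu_3})$ is admissible. This proves $\Lambda\le\Lambda^*$.
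\end{proof}

\section{Comparing two Loewner curves to second order}\label{s:compare}

This section is deterministic. Let $\lambda\in\cD$ and $\xi=\lambda+\eta$, and let
\[
 M(t)=\sup_{0<r\le t}\frac1r\int_{t-r}^t|\eta_u|\,du .
\]
For every nonnegative decreasing $\varphi$ and $x\le t$, we have $\int_0^x\varphi(r)|\eta_{t-r}|\,dr\le M(t)\int_0^x\varphi$.

For $0<\rho\le t$, we define the \emph{regularised tip}
\[
 \Gamma=\Gamma(t,\rho)=f^\xi_{t-\rho}\big(G(t,t-\rho)\big).
\]
For $0\le u\le t-\rho$, put
\[
 \tilde Z=g_u^\xi(\Gamma)-\xi_u,\qquad \Delta(u)=g_u^\xi(\Gamma)-G(t,u),\qquad D=\tilde Z-Z=\Delta-\eta .
\]
Then $\Delta(t-\rho)=0$ and $\Delta(0)=\Gamma-\gamma(t)$. We have $\partial_u\Delta=2/\tilde Z-2/Z=-2D/Z^2+2D^2/(Z^2\tilde Z)$ and $\partial_uA=2A/Z^2$. This gives the exact formula
\begin{equation}\label{e:exact}
 A(t,u)\Delta(u)=-\int_u^{t-\rho}\frac{2A}{Z^2}\Big(\eta+\frac{D^2}{\tilde Z}\Big)dv .
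\end{equation}

\begin{lemma}\label{l:stab}
There is $c_*>0$ such that if $M(t)^2\le c_*\rho$, then for all $u\le t-\rho$,
\[
 |\Delta(u)|\le CM(t),\qquad \Im\tilde Z\asymp\sqrt r,\qquad |(g_u^\xi)'(\Gamma)|^{-1}\asymp|A(t,u)| .
\]
\end{lemma}

\begin{proof}
Write $M=M(t)$, which we may assume to be positive. Suppose that $|\Delta|\le C_1M$ on $[u,t-\rho]$. If $c_*$ is small in terms of $C_1$, then $|\Delta|\le\frac12\Im Z$ on this interval. Hence $\Im\tilde Z\asymp\sqrt r$ and $|D|\le|Z|+|\tilde Z|\le C|\tilde Z|$ there. Distinguishing the cases $|\Delta|\le|\eta|$ and $|\Delta|>|\eta|$, we obtain, for $c_*$ small,
\[
 |D|^2/|\tilde Z|\le C|\eta|+C|\Delta|^2/\sqrt\rho\le C|\eta|+M .
\]
Now \eqref{e:exact} and \eqref{e:A} give
\[
 |\Delta(u)|\le C\int_\rho^r(r'/r)^{1/4}\big(|\eta_{t-r'}|+M\big)\frac{dr'}{r'}\le C_2M,
\]
where $C_2$ does not depend on $C_1$. With $C_1=2C_2$, a continuity argument proves the first two claims. For the third,
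\[
 \big|\log\big(A(t,u)(g_u^\xi)'(\Gamma)\big)\big|\le\int_0^u\Big|\frac2{\tilde Z^2}-\frac2{Z^2}\Big|\,dv\le C\int_\rho^t\frac{|D|}{r^{3/2}}\,dr\le\frac{CM}{\sqrt\rho}\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:exp}
If $\lambda\in\cD_+$ and $M(t)^2\le c_*\rho$, then
\[
 \frac{\Gamma-\gamma(t)}{\dot\gamma(t)}=L\eta(t)-\frac14\int_\rho^t\eta_{t-r}^2\,\frac{dr}r+\mathcal E,
\]
where
\[
 |\mathcal E|\le C\rho+C\int_\rho^t\Big(|\Delta|^2+|\Delta\eta|+\eta^2\min\big(1,\,r^b+|\eta|/\sqrt r\,\big)\Big)\frac{dr}r .
\]
\end{lemma}

\begin{proof}
By \eqref{e:exact}, the left-hand side is $\int_0^{t-\rho}\ell\,(\eta+D^2/\tilde Z)\,du$. The missing part of $L\eta(t)$ is at most $CM(t)\sqrt\rho\le C\rho$. By Lemmas \ref{l:centre}, \ref{l:T} and \ref{l:stab},
\[
 \Big|\frac\ell{\tilde Z}+\frac1{4r}\Big|\le\frac Cr\min\Big(1,\,r^b+\frac{|D|}{\sqrt r}\Big).
\]
It remains to use $D^2=\eta^2+O(|\Delta|^2+|\Delta\eta|)$ and $\eta^2\min(1,|\Delta|/\sqrt r)\le\eta^2\min(1,|\eta|/\sqrt r)+|\Delta|^2$.
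\end{proof}

The last lemma of this section goes in the other direction, from the curves to the drivers.

\begin{lemma}\label{l:apriori}
Suppose that $\xi$ generates a trace with $\|\gamma^\xi-\gamma\|_\infty\le\eps$, where $\eps$ is small. Put $\mu=\eps^{1-\alpha}\log(1/\eps)$.
\begin{enumerate}
\item[(i)] If $\Im z\ge C\sqrt\mu$, then $f_u^\lambda(z)\in H_u^\xi$ and $|g_u^\xi(f_u^\lambda(z))-z|\le C\mu/\Im z$, for all $u\in[0,1]$.
\item[(ii)] We have $\|\eta\|_\infty\le C\mu^{(1-\alpha)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\hat K$ be the hull generated by $\gamma[0,u]\cup\gamma^\xi[0,u]$, and write $\hcap\hat K=2u+m$. We claim that $m\le C\mu$.

Take $z_0\in\gamma^\xi[0,u]\cap H_u^\lambda$, and let $\gamma(s)$ be a nearest point of $\gamma[0,u]$. Put $z_v=g_v^\lambda(z_0)-\lambda_v$. Applying \eqref{e:beur} to the segment from $z_0$ to the tip $\gamma(s)$ gives $|z_s|\le C\sqrt\eps$. Let $v\in[s,u]$ and $o_v=\osc(\lambda;[s,v])$. On $[s,v]$, the function $(|g^\lambda_\cdot(z_0)-\lambda_s|-o_v)_+^2$ has derivative at most $4$. Therefore
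\[
 |z_v|\le2\sqrt{R_v}+2o_v,\qquad R_v:=v-s+C\eps .
\]
The ratio $o_v/\sqrt{R_v}$ is bounded and tends to $0$ with $R_v$. It is $O(R_v^b)$ if $\lambda\in\cD_+$. Hence
\[
 \Im z_u=\Im z_s\,\exp\Big(-\int_s^u\frac{2\,dv}{|z_v|^2}\Big)\le C\sqrt\eps\,\Big(\frac\eps{R_u}\Big)^{\frac12-\alpha}.
\]
So $z_u$ belongs to the set $\{z:|z|\le C,\ |z|\Im z\le C\eps^{1-\alpha}\}$. This set is covered by $O(\log(1/\eps))$ rectangles based on $\mathbb R$, of dyadic widths and of capacity $O(\eps^{1-\alpha})$ each. Since $m=\hcap g_u^\lambda(\hat K\setminus K_u^\lambda)$, the claim follows.

Let $\hat f$ be the normalised map from $\H$ onto $\H\setminus\hat K$. Both $\psi^\lambda=g_u^\lambda\circ\hat f$ and $\psi^\xi=g_u^\xi\circ\hat f$ map $\H$ onto the complement of a hull of capacity $m$, because $K_u^\lambda$ and $K_u^\xi$ have the same capacity. So both move any point $z'$ by at most $m/\Im z'$. If $\Im z\ge3\sqrt m$, then Rouch\'e's theorem gives $z'\in B(z,\frac12\Im z)$ with $\psi^\lambda(z')=z$. Thus $f_u^\lambda(z)=\hat f(z')\in H_u^\xi$, and
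\[
 |g_u^\xi(f_u^\lambda(z))-z|=|\psi^\xi(z')-\psi^\lambda(z')|\le4m/\Im z .
\]

(ii) Let $r=C_1\mu$ with $C_1$ large, and let $t=u+r\le1$. By \eqref{e:A}, we have $\diam\gamma^\xi[0,t]\le C\sqrt t$ and $\diam\gamma^\xi[u,t]\le2\eps+Cr^{1-\alpha}t^{\alpha-1/2}$. So \eqref{e:osc} gives
\begin{equation}\label{e:osc2}
 \osc(\xi;[u,t])\le Cr^{(1-\alpha)/2}.
\end{equation}
Moreover, $\sqrt r|A(t,u)|\ge cr^{1+\alpha}\gg\eps$. By Koebe's theorem, $g_u^\lambda(\gamma^\xi(t))$ lies within $\frac12\Im Z$ of $G(t,u)$. Then (i) shows that $\gamma^\xi(t)\in H_u^\xi$ and $|g_u^\xi(\gamma^\xi(t))-\lambda_u|\le C\sqrt r$. On the other hand, \eqref{e:box} and \eqref{e:osc2} give $|g_u^\xi(\gamma^\xi(t))-\xi_u|\le Cr^{(1-\alpha)/2}$. This proves (ii) for $u\le1-r$. The remaining times are covered by \eqref{e:osc2} with $t=1$.
\end{proof}

\section{Proof of the upper bounds}\label{s:upper}

From now on, $\xi=\sqrt\kappa B$ and $\eta=\xi-\lambda$.

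\begin{proof}[Proof of the upper bound in Theorem \ref{t:D}]
By Lemma \ref{l:apriori}(ii) and Anderson's inequality,
\[
 \pi_\kappa(\lambda,\eps)\le\P\big(\|\xi\|_\infty\le C\mu^{(1-\alpha)/2}\big)\le\exp(-c\mu^{\alpha-1}).
\]
Here $\mu=\eps^{1-\alpha}\log(1/\eps)$, and $\alpha>0$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
We take $\alpha=0$, so that $\mu=\eps\log(1/\eps)$. In Steps 1--3 we work on the event $\{\|\gamma^\xi-\gamma\|_\infty<\eps\}$, where $\|\eta\|_\infty\le C\sqrt\mu$. Put
\[
 r_0=\eps\log^4(1/\eps),\qquad \rho=\rho(t)=M(t)^2/c_*+\beps .
\]
Then $\beps\le\rho\le C\mu\ll r_0$, and Lemmas \ref{l:stab} and \ref{l:exp} apply for every $t\ge2r_0$.

\medskip\noindent\emph{Step 1. The regularised tip is almost in the ball.}
Let $t\ge2r_0$. By Lemma \ref{l:stab} and Koebe's theorem, $\dist(\Gamma,\partial H_u^\xi)\asymp r|\dot\gamma(t)|$ for $u\le t-\rho$. So for a large constant $C_1$, the point $\Gamma$ is strictly closer to $\partial H^\xi_{t-\rho}$ than to $\partial H^\xi_{t-C_1\rho}$. A nearest point of $\partial H^\xi_{t-\rho}$ therefore has the form $\gamma^\xi(t^*)$ with $t-C_1\rho<t^*\le t$. Since $|\gamma^\xi(t^*)-\gamma(t^*)|<\eps$ and $|\gamma(t^*)-\gamma(t)|\le C\rho|\dot\gamma(t)|$, we obtain
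\begin{equation}\label{e:inball}
 \Big|\frac{\Gamma-\gamma(t)}{\dot\gamma(t)}\Big|\le\eps w(t)+C\rho(t).
\end{equation}
The right-hand side is $O(\mu)$. For $r\ge r_0$, Koebe's theorem now gives $|g_u^\lambda(\Gamma)-G(t,u)|\le C\mu/\sqrt r$. Together with Lemma \ref{l:apriori}(i), this yields
\begin{equation}\label{e:far}
 |\Delta(u)|\le C\mu/\sqrt r\qquad\text{for }r\ge r_0 .
\end{equation}

\medskip\noindent\emph{Step 2. The errors are small on average.}
Let $Q(t)=\int_{r_0}^t\eta_{t-r}^2\,dr/r$ for $t\ge r_0$, and $Q(t)=0$ otherwise. We claim that
\begin{equation}\label{e:L1}
 \int_0^1\Big(\big|L\eta-\tfrac14Q\big|-\eps w\Big)_+dt\le C\log\log(1/\eps)\,\|\eta\|_2^2+o(\eps).
\end{equation}
The times $t\le2r_0$ contribute $O(r_0^{3/2}\mu^{1/2})=o(\eps)$. For $t\ge2r_0$, we combine \eqref{e:inball} with Lemma \ref{l:exp}. On the range $r\le r_0$ we use $|\Delta|\le CM(t)$, and on the range $r\ge r_0$ we use \eqref{e:far}. The integrand in \eqref{e:L1} is then at most a constant times
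\[
 M(t)^2+\beps+\int_{\beps}^{r_0}\big(M(t)^2+\eta_{t-r}^2\big)\frac{dr}r+\int_0^t\eta_{t-r}^2\,r^{b-1}dr+\frac{\mu^{3/2}}{\sqrt{r_0}} .
\]
We have $\mu^{3/2}/\sqrt{r_0}=o(\eps)$ and $\log(r_0/\beps)=5\log\log(1/\eps)$. The Hardy--Littlewood inequality gives $\|M\|_2\le C\|\eta\|_2$. Integrating in $t$ proves \eqref{e:L1}.

\medskip\noindent\emph{Step 3. Removing the linear term.}
Fix a positive continuous function $a$, and put $W=\int_0^1w|a+iT^*a|$. By Lemma \ref{l:T},
\[
 \Re\int_0^1(a+iT^*a)\,L\eta\,dt=\int_0^1\big(a\,\Re L\eta-T^*a\,\Im L\eta\big)dt=0 .
\]
Since $a+iT^*a$ is bounded, \eqref{e:L1} implies
\[
 \frac14\int_0^1aQ\,dt\le\eps W+C\log\log(1/\eps)\,\|\eta\|_2^2+o(\eps).
\]
Let $t_\eps=1-\log^{-2}(1/\eps)$. Uniformly in $u\le t_\eps$,
\[
 \int_{u+r_0}^1\frac{a(t)}{t-u}\,dt=(1+o(1))\,a(u)\log(1/\eps).
\]
Also, $\int_{t_\eps}^1\eta^2\le C\beps$. As $a$ is bounded below, the term $\|\eta\|_2^2$ can be absorbed into the left-hand side. We conclude that
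\begin{equation}\label{e:L2}
 \int_0^{t_\eps}a(u)\eta_u^2\,du\le(4W+o(1))\,\beps .
\end{equation}

\medskip\noindent\emph{Step 4. The probability of \eqref{e:L2}.}
Fix finitely many disjoint intervals $J_k\subset[0,1)$, closed in $[0,1]$. Put $\Sigma=\sum_k|J_k|\min_{J_k}\sqrt a$. By the Markov property, Anderson's inequality and the formula for the Laplace transform, we have for small $\eps$ and all $\theta>0$
\[
 \E\exp\Big(-\frac{\theta^2}2\int_0^{t_\eps}a\eta^2\Big)\le C\exp\Big(-\frac{\theta\sqrt\kappa\,\Sigma}2\Big).
\]
Chebyshev's inequality with $\theta=\sqrt\kappa\,\Sigma/(2x)$ gives $\P(\int_0^{t_\eps}a\eta^2\le x)\le C\exp(-\kappa\Sigma^2/(8x))$. Hence
\[
 \limsup_{\eps\to0}\beps\log\pi_\kappa(\lambda,\eps)\le-\frac{\kappa\Sigma^2}{32W}.
\]
We let $\Sigma\uparrow\int_0^1\sqrt a$ and optimise over $a$ by Proposition \ref{p:dual}.
\end{proof}

\section{Proof of the lower bounds}\label{s:lower}

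Let $\lambda\in\cD$ and $h\in C_c^\infty((0,1])$. Let $q$ be a function such that $q(t)/\sqrt t$ is continuous and positive on $[0,1]$. We fix a small $\delta>0$, then a large $N$, then a small $c_0>0$, and finally let $\eps\to0$.

Put $n=\lceil(4N\beps)^{-1}\int_0^1dt/q\rceil$. Choose $0=t_0<\dots<t_n=1$ so that $\int dt/q$ takes the same value on each block $[t_{j-1},t_j]$, and let $\tau_j=t_j-t_{j-1}$. Uniformly in $j$,
\begin{equation}\label{e:mesh}
 \sqrt{t_j}-\sqrt{t_{j-1}}=(2+o(1))\,N\beps\,q(t_j)/\sqrt{t_j}.
\end{equation}
In particular, for small $\eps$,
\begin{equation}\label{e:mesh2}
 t_j\asymp j^2\beps^2,\qquad \tau_j\asymp\beps\sqrt{t_j},\qquad \tfrac12\le\tau_{j+1}/\tau_j\le4 .
\end{equation}
Put $\zeta=\eta-\eps h$ and $S(t)=\int_0^t\zeta$. We call the $j$-th block \emph{good} if the following hold:
\begin{enumerate}
\item[(a)] $|\zeta|\le\sqrt{\tau_j}/20$ on the block;
\item[(b)] $\big|N\tau_j^{-2}\int_{t_{j-1}}^{t_j}\zeta^2-1\big|\le\delta$;
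\item[(c)] $|\zeta(t_j)|\le2\sqrt{\tau_j}/N$ and $|S(t_j)|\le2\tau_j^{3/2}/N$;
\item[(d)] the block is $c_0$-lifting for $\xi$.
\end{enumerate}
Condition (b) prescribes the lag. The bound on $S$ will make the linear term negligible.

\begin{lemma}\label{l:prob}
All blocks are good with probability at least $\exp\big(-(1+2\delta)\frac{\kappa}{32\beps}\int_0^1dt/q\big)$.
\end{lemma}

\begin{proof}
Consider the symmetric set
\[
 F=\Big\{\omega:\ \|\omega\|_\infty\le\tfrac1{40},\ \ |\omega_1|\le\tfrac1N,\ \ \Big|\int_0^1\omega\Big|\le\tfrac1N,\ \ 1-\tfrac\delta2\le N\int_0^1\omega^2\le1\Big\}.
\]
Without the lower bound on $\int\omega^2$, this is an intersection of four symmetric convex sets. By Royen's inequality, $\sqrt\kappa B$ lies in that intersection with probability at least $e^{-\kappa N/8-o(N)}$. The probability that $N\kappa\int B^2<1-\delta/2$ is exponentially smaller. Hence $\P(\sqrt\kappa B\in F)\ge e^{-\kappa N/8-o(N)}$ as $N\to\infty$.

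Condition on the path up to time $t_{j-1}$, and assume that the earlier blocks are good. By (c) and \eqref{e:mesh2}, the numbers $x=\zeta(t_{j-1})/\sqrt{\tau_j}$ and $s=S(t_{j-1})/\tau_j^{3/2}$ are at most $6/N$ in absolute value. For $v\in[0,1]$ we have
\[
 \zeta(t_{j-1}+\tau_jv)/\sqrt{\tau_j}=x+\beta_v-\phi_v .
\]
Here $\beta$ is the rescaled increment of $\xi$, which is an independent copy of $\sqrt\kappa B$, and $\phi$ is the rescaled increment of $\lambda+\eps h$. Since $\lambda\in\cD$, we have $\|\phi\|_\infty\to0$ uniformly in $j$.

Let $\psi$ be the quadratic polynomial with $\psi_0=x$, $\psi_1=0$ and $\int_0^1\psi=-s$. Its $C^1$ norm is at most an absolute constant times $1/N$. Suppose that $\omega:=\beta+x-\psi\in F$. Then $x+\beta-\phi=\omega+\psi-\phi$. So for large $N$ and small $\eps$, conditions (a)--(c) hold, and $\|\beta\|_\infty\le1/4$. By the Cameron--Martin bound, this event has probability at least $\frac12\P(\sqrt\kappa B\in F)$.

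By Lemma \ref{l:lift}, we can choose $c_0$ so that imposing (d) removes at most half of this lower bound. Thus, for large $N$, the block is good with conditional probability at least $e^{-(1+\delta)\kappa N/8}$. Multiplying over the $n$ blocks proves the lemma.
\end{proof}

For the rest of this section, assume that all blocks are good. Let $j_1$ be a large constant. For $t\le t_{j_1}$, (a) and \eqref{e:box} give
\begin{equation}\label{e:early}
 |\gamma^\xi(t)-\gamma(t)|\le C\beps .
\end{equation}
Now let $t\in[t_j,t_{j+1}]$ with $j\ge j_1$. On $[0,t]$ we have $|\zeta|\le C\sqrt{\tau_j}$ and $|S|\le C\tau_j^{3/2}$. We also have $\eps|h|\le C\tau_j^{3/4}$, because $h$ vanishes near $0$. So we can take $\rho=C_1\tau_j$, with a constant $C_1\ge5$ such that $M(t)^2\le c_*\rho$. If $j_1$ is large, then $\rho\le t/2$. We record that $\rho\asymp\beps\sqrt t$ and
\begin{equation}\label{e:small}
 |\zeta|\le C\sqrt\rho,\qquad|S|\le C\rho^{3/2},\qquad\eps|h|\le C\rho^{3/4}\qquad\text{on }[0,t].
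\end{equation}

\begin{lemma}\label{l:tip}
We have $|\gamma^\xi(t)-\Gamma(t,\rho)|\le C\sqrt\rho\,|A(t,t-\rho)|$.
\end{lemma}

\begin{proof}
Follow the backward trajectory of $\xi$ from time $t$, with $y$ small. By (a), \eqref{e:box} and \eqref{e:mesh2}, it has $|X|\le\sqrt{\tau_j}$ at time $t_j$. By (d), it has $Y\ge c_0\sqrt{\tau_j}$ at time $t_{j-1}$, hence also at time $t-\rho\le t_{j-1}$. At that time $|X|+Y\le C\sqrt\rho$ by \eqref{e:box}. So $g^\xi_{t-\rho}(f_t^\xi(\xi_t+iy))$ is at bounded hyperbolic distance from $G(t,t-\rho)$. We apply Koebe's theorem to $f^\xi_{t-\rho}$, use Lemma \ref{l:stab} for its derivative, and let $y\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Take an admissible pair and multiply it by $1-\delta_0$, where $\delta_0>0$ is small. Call the result $(h,p)$, and put $q=pw$. Then
\begin{equation}\label{e:slack}
 |Lh-q|\le(1-\delta_0)w .
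\end{equation}
We show that $\|\gamma^\xi-\gamma\|_\infty<\eps$ if all blocks are good, provided that $\delta$ and $\eps$ are small. By \eqref{e:early}, it suffices to consider $t\ge t_{j_1}$.

Let $u\le v\le s\le t$. We have
\begin{equation}\label{e:cancel}
 \Big|\int_u^v\frac{\zeta_x}{\sqrt{s-x}}\,dx\Big|\le C\rho .
\end{equation}
Indeed, where $s-x\le\rho$ we use the bound on $\zeta$ in \eqref{e:small}, and elsewhere we integrate by parts and use the bound on $S$. Hence $|I\zeta|\le C\rho$ on $[0,t]$, and Lemma \ref{l:T} gives $|L\zeta(t)|\le C\rho$.

Next, we insert \eqref{e:small}, \eqref{e:cancel} and $\ell=-\frac i{2\sqrt r}+O(r^{b-1/2})$ into \eqref{e:exact}. Since $|D|\le C\sqrt\rho$ by Lemma \ref{l:stab}, this gives
\[
 \sqrt r\,|\Delta(u)|\le C\Big(\rho+r^{\frac12+b}\sqrt\rho+\sqrt r\rho^{3/4}+\rho\log\frac r\rho\Big).
\]
So $|\Delta|\le C\sqrt\rho\,\big((\rho/r)^{1/4}+r^b+\rho^{1/4}\big)$, and the error in Lemma \ref{l:exp} is $O(\rho)$. Replacing $\eta^2$ by $\zeta^2$ in that lemma costs $O(\rho^{5/4}\log(1/\rho))$. Together with Lemma \ref{l:tip}, we obtain
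\begin{equation}\label{e:final}
 \frac{\gamma^\xi(t)-\gamma(t)}{\dot\gamma(t)}=\eps Lh(t)-\frac14\int_\rho^t\zeta_{t-r}^2\,\frac{dr}r+O(\rho).
\end{equation}

It remains to evaluate the integral. By \eqref{e:mesh}, we can choose $\delta'>0$ and $j_1$ such that every block meeting $[(1-\delta')t,t]$ has length $4N\beps q(t)(1+O(\delta))$. Here and below, the constant in $O(\delta)$ is absolute. By (b), the mean of $\zeta^2$ over such a block is $4\beps q(t)(1+O(\delta))$. Replacing $1/r$ by its mean on each block costs $O(\rho)$. So does discarding the incomplete blocks and the range $r\ge\delta't$. Hence
\[
 \frac14\int_\rho^t\zeta_{t-r}^2\,\frac{dr}r=(1+O(\delta))\,\vartheta(t)\,\eps q(t)+O(\rho),\qquad\vartheta(t):=\frac{\log(t/\rho)}{\log(1/\eps)} .
\]
Since $t/\rho\asymp\sqrt t/\beps$, we have $0\le\vartheta\le1+o(1)$, and $\vartheta\to1$ uniformly away from $t=0$. Near $t=0$ we have $Lh=0$, so that $q\le(1-\delta_0)w$ there. Finally, $\rho=o(\eps w(t))$ uniformly in $t$. In both regions, \eqref{e:slack} and \eqref{e:final} give
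\[
 |\gamma^\xi(t)-\gamma(t)|\le\eps\big(1-\delta_0+O(\delta)\|p\|_\infty+o(1)\big)<\eps .
\]
Lemma \ref{l:prob} now shows that
\[
 \liminf_{\eps\to0}\beps\log\pi_\kappa(\lambda,\eps)\ge-(1+2\delta)\frac\kappa{32}\int_0^1\frac{|\dot\gamma|}p\,dt .
\]
We let $\delta\to0$, then $\delta_0\to0$, and optimise over admissible pairs.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:D}]
Take $h=0$ and $q(t)=\sqrt t$, and let $\alpha>0$. All blocks are good with probability at least $e^{-C/\beps}$. On this event, let $t\ge t_{j_1}$ and put $\Phi(u)=2A/Z^2$.

For $u,u'\le t-\rho$ with $|u-u'|\le\rho$, the Loewner equation gives $|Z(t,u)-Z(t,u')|\le C\sqrt\rho$ and $|A(t,u)-A(t,u')|\le C|A|\rho/r$. Let $\bar\Phi$ be the linear interpolation of $\Phi$ along a partition of $[0,t-\rho]$ into intervals with lengths in $[\rho/2,\rho]$. Then
\[
 |\Phi-\bar\Phi|+\rho|\bar\Phi'|\le C\sqrt\rho\,|A|\,r^{-3/2}.
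\]
In \eqref{e:exact} with $u=0$, we write $\Phi\zeta=(\Phi-\bar\Phi)\zeta+\bar\Phi S'$ and integrate the last term by parts. By \eqref{e:small}, \eqref{e:A} and Lemmas \ref{l:stab} and \ref{l:tip},
\[
 |\gamma^\xi(t)-\gamma(t)|\le C\sqrt\rho\,|A(t,t-\rho)|+C\rho\int_\rho^t\frac{|A|}{r^{3/2}}\,dr\le C\frac\rho{\sqrt t}\Big(\frac t\rho\Big)^\alpha\le C\beps^{\,1-\alpha}.
\]
With \eqref{e:early}, this gives $\pi_\kappa(\lambda,C\beps^{\,1-\alpha})\ge e^{-C/\beps}$. As $\alpha$ is arbitrarily small, the bound follows.
\end{proof}

\section{Proof of the conditional support theorem}\label{s:SV}

\begin{lemma}\label{l:cone}
Suppose that $|\xi_v-\xi_{v'}|\le2\delta+\frac12\sqrt{|v-v'|}$ on $[u,t]$. Then every backward trajectory started at time $t$ satisfies $|X|\le6\delta+3Y$ on $[u,t]$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $X=x>6\delta+3Y$ for some value of $r$. Then there is an earlier interval of values of $r$, say of length $s$, during which $X$ moves from $x/2$ to $x$ and stays in $[x/2,x]$. On this interval $Y\le X$, so $2X/(X^2+Y^2)\ge1/x$. By \eqref{e:back},
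\[
 x/2\le2\delta+\tfrac12\sqrt s-s/x\le2\delta+x/16 .
\]
This contradicts $x>6\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:SV}]
Let $E_\delta=\{\|\xi-\lambda\|_\infty<\delta\}$. For small $\delta$, the linear interpolation of $\lambda$ with mesh of order $\delta^2$ is within $\delta/2$ of $\lambda$ and has energy $O(\delta^{-2})$. The Cameron--Martin bound gives $\P(E_\delta)\ge e^{-C/\delta^2}$. So it suffices to show that, for every $R$ and all small $\delta$,
\[
 \P\big(E_\delta\cap\{\|\gamma^\xi-\gamma\|_\infty\ge\eps\}\big)\le e^{-R/\delta^2}.
\]

Divide $[0,1]$ into intervals of a small fixed length $s$, such that $\lambda$ has $1/2$-H\"older constant at most $1/2$ on intervals of length $3s$. For small $\delta$, each of these intervals contains at least $s/(200\delta^2)$ disjoint blocks of length $\tau=144\delta^2$. Call a block \emph{bad} if the rescaled increment of $\xi$ on it has supremum norm at most $1/4$ but the block is not $c_0$-lifting. The blocks are independent. By Lemma \ref{l:lift}, we can choose $c_0=c_0(s,R)\le1/12$ so that, outside an event of probability $e^{-R/\delta^2}$, every interval contains a block that is not bad. On $E_\delta$, such a block is $c_0$-lifting. We assume from now on that both $E_\delta$ and this property hold.

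Let $t\ge3s$ and $u=t-3s$, and follow a backward trajectory from time $t$. The interval $[t-2s,t]$ contains a lifting block. When the trajectory reaches this block, either $Y\ge\delta$, or $|X|\le9\delta\le\sqrt\tau$ by Lemma \ref{l:cone}. In both cases $Y\ge c_0\delta$ at time $t-2s$. From then on, Lemma \ref{l:cone} gives $|X|\le(3+6/c_0)Y$, so $\partial_rY^2$ is bounded below. Hence the point $z=g_u^\xi(f_t^\xi(\xi_t+iy))$ satisfies $\Im z\ge c_1$, where $c_1>0$ does not depend on $\delta$, $t$ or $y$. By \eqref{e:box}, we also have $|z-G(t,u)|\le C(\sqrt s+\delta+y)$, with an absolute constant $C$.

We finish as in \cite[Lemma 3.1]{TY}, by writing
\[
 |f_u^\xi(z)-\gamma(t)|\le|f_u^\xi(z)-f_u^\lambda(z)|+|f_u^\lambda(z)-f_u^\lambda(G(t,u))| .
\]
The first term is at most $2\|\xi-\lambda\|_\infty/\Im z\le2\delta/c_1$ by \cite[Lemma 2.3]{JVRW}. The maps $f_u^\lambda$, $u\in[0,1]$, are uniformly equicontinuous \cite[Proposition 2.3]{TY}. So the second term is below $\eps/2$ if $s$, $\delta$ and $y$ are small. Letting $y\to0$ gives $|\gamma^\xi(t)-\gamma(t)|<\eps$ for small $\delta$. For $t\le3s$, the same bound follows from \eqref{e:box}.
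\end{proof}

\section{Further remarks and open questions}\label{s:open}

For Brownian motion, the ratio of the probabilities of two small balls with Cameron--Martin centres has a finite positive limit. For SLE, Theorem \ref{t:main} shows that the centre enters at leading order: the ratio $\pi_\kappa(\lambda,\eps)/\pi_\kappa(\lambda',\eps)$ tends to $0$ or $\infty$ whenever $\Lambda(\lambda)\ne\Lambda(\lambda')$. We leave the following questions open.

\begin{itemize}
\item Does Theorem \ref{t:main} hold for every $\lambda\in W^{1,2}$ with $\lambda_0=0$? Theorem \ref{t:D} covers these drivers, but our proof of the sharp constant uses the pointwise bounds of Lemma \ref{l:T}.
\item What is the rate for curves modulo reparametrisation? A lag is harmless in that metric, except at the endpoint, so we expect the order $1/\eps$.
\item What is the next term in Theorem \ref{t:main}? It would be interesting to know at which order the phases of SLE become visible.
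\end{itemize}

\end{document}
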